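\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,url}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\vskip 0.1in\noindent Step #1:}

\begin{document}
\title{A counting proof of near regularity for quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nondegenerate integral quadratic form in $n$ variables. Clark, Pollack, Rouse and Thompson showed that the integers which $f$ represents locally but not globally have relative density zero, and that for $n \geq 3$ only $O(\sqrt{X})$ of them lie in $[-X,X]$. Their proof uses deep estimates for cusp forms of weight $3/2$, two theorems of Siegel, and separate representation theorems for the other ranks and signatures. We give a proof, with the same error term, that uses none of these. All forms with $n \geq 3$ are reduced to one statement about quaternions, whose definite case follows from a counting argument in the style of Linnik.
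\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and terminology}
Throughout, $f$ is a nondegenerate quadratic form over $\Z$ in $n \geq 1$ variables. After a change of sign we may take it to be positive definite or indefinite. A nonzero integer is \textbf{locally represented} if it is a value of $f$ over $\R$ and over every $\Z_p$. We write $D_{f,\loc}$ for the set of these integers and $D_f$ for the set of nonzero values of $f$ on $\Z^n$. Their intersections with $[-X,X]$ are $D_{f,\loc}(X)$ and $D_f(X)$, and the set of \textbf{exceptions} is
\[ \EE_f(X) \coloneqq D_{f,\loc}(X) \setminus D_f(X). \]
The natural densities of $D_f$ and $D_{f,\loc}$ are $\delta(f)$ and $\delta_{\loc}(f)$. They are taken in $\Z^+$ when $f$ is definite and in $\Z$ otherwise. The \textbf{local density} $\delta_p(f)$ is the Haar measure of $f(\Z_p^n)$, where $\Z_p$ has mass $1$.

The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and a subscript $p$ on a ring or module denotes completion. We write $\tau_j(k)$ for the number of ordered factorizations of $k$ into $j$ factors, $\tau = \tau_2$, and $\sigma(k)$ for the sum of the divisors of $k$.

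\subsection{Near Regularity and its consequences}
The following results are due to Clark, Pollack, Rouse and Thompson \cite[\S 1]{CPRT}. Nearly all the difficulty is in the first.

\begin{thm}[Near Regularity]\label{NEAR}\mbox{ }
\begin{itemize}
\item[a)] For every $f$ we have $\#\EE_f(X) = o(\# D_f(X))$ as $X \to \infty$.
\item[b)] If $n \geq 3$, then $\#\EE_f(X) = O(\sqrt{X})$.
\end{itemize}
\end{thm}

\begin{thm}[Product Formula]\label{PRODUCT}
The density $\delta_{\loc}(f)$ exists and equals $\prod_p \delta_p(f)$. It is a positive rational number if $n \geq 3$ or $f$ is isotropic, and it is $0$ otherwise.
\end{thm}

\noindent Since $\#\EE_f(X) = o(X)$ by Theorem \ref{NEAR}a), the two theorems combine to give:

\begin{cor}[Density Hasse Principle]
The density $\delta(f)$ exists and equals $\prod_p \delta_p(f)$.
\end{cor}

\begin{example}[Jones--Pall \cite{JP39}]
The form $3t_1^2+4t_2^2+9t_3^2$ represents $k^2$ locally but not globally whenever all prime factors of $k$ are $1$ modulo $3$; see also \cite[\S 4.4]{CPRT}. So the exponent $\frac12$ in Theorem \ref{NEAR}b) cannot be lowered.
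\end{example}

\subsection{The Coset Theorem}
For a quaternion algebra $B$ over $\Q$, possibly split, let $\nr$ and $\tr$ be the reduced norm and trace. A superscript $0$ denotes the elements of trace zero. We deduce Theorem \ref{NEAR}b), in every rank and signature, from the next statement.

\begin{thm}[Coset Theorem]\label{COSET}
Let $\OO$ be a maximal order in $B$. Let $N \in \Z^+$ be divisible by $8$ and by every prime ramified in $B$, and let $a \in \OO^0$ satisfy $v_p(\nr a) \leq v_p(N)$ for all $p \mid N$. Call an integer $m$ \textbf{admissible} if $m \equiv \nr(a) \pmod{N^3}$ and, when $B$ is definite, $m > 0$. Then all but $O(\sqrt{X})$ admissible integers in $[-X,X]$ lie in $\nr(a + N\OO^0)$.
\end{thm}

Here is the idea. The equation $\nr(x) = m$ has a rational solution, which is integral with respect to some lattice, though perhaps the wrong one. Each prime that splits in $\Q(\sqrt{-m})$ lets us move the lattice while keeping the solution. If $B$ is indefinite, one well-chosen move suffices. If $B$ is definite, we take $\ell$ split primes, with product $q$, and average a test function of mean zero over all $2^{\ell}$ combinations of their moves. This average depends on $x$ only modulo $q$, and its mean square over all residues is at most $(3/4)^{\ell}$. On the other hand, the solutions cannot cluster modulo $q$ by more than a power of $\log m$. For large $\ell$, Cauchy--Schwarz then forces them to spread evenly over the classes of lattices.

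\subsection{Earlier work}
The proof of Theorem \ref{NEAR} in \cite[\S 4]{CPRT} has seven cases. For positive ternary forms it follows the method of Duke and Schulze-Pillot \cite{DSP90}. This requires Siegel's formula for the Eisenstein part of the theta series, Siegel's lower bound for $L(1,\chi)$, and an estimate of Iwaniec--Duke type for cusp forms of weight $3/2$ \cite{Iw87}, \cite{Du88}, \cite{Bl04}. (The exclusion of Landau--Siegel zeros announced in \cite{OA26} would replace the second of these inputs, but not the third.) Other cases quote the theorems of Kloosterman and Tartakowsky (see \cite{RP46}), the representation theory of indefinite forms \cite{SP13}, and work of Bernays and Odoni on binary forms \cite{Be12}, \cite{Od77}. None of these results is used below. They do give finer information than Theorem \ref{NEAR}: for instance, the exceptions of a positive ternary form lie in finitely many square classes. Our proof is simpler because it allows infinitely many exceptional square classes, provided that they are sparse.

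Our treatment of definite forms is a variant of Linnik's ergodic method \cite{Li}, and the closest modern account is that of Ellenberg, Michel and Venkatesh \cite{EMV}. The moves are a form of Kneser's neighbors \cite{Kn57}. Lemma \ref{PAIRS} is Linnik's basic lemma, with logarithms in place of $m^{\varepsilon}$; for the use of the tree in such counts see \cite{ELMV12}. The usual form of the method needs a fixed split prime, which excludes a positive proportion of all $m$, and it uses Siegel's bound. Linnik stated that a zero-free region could replace the fixed prime, and Malyshev and Pachev \cite{MP79} obtained error terms under hypotheses on zeros. Blomer, Brumley and Radziwi\l\l\ \cite{BBR26} discuss Linnik's statement, and use many small split primes together with subconvexity to solve a harder joint problem.

Here we take a single step at each of many primes. For this we need only a weak spectral gap, which comes from applying Dirichlet's argument on $L$-series to Brandt matrices (Lemma \ref{GAP}). The split primes come from a standard moment argument of large sieve type (Lemma \ref{SPLIT}), which also takes the place of Siegel's bound. For $n = 2$ we use Bernays' idea of replacing prime ideals by their conjugates; a similar device handles isotropic forms in \cite[\S 4.3]{CPRT}. Our proof of Theorem \ref{PRODUCT} is essentially that of \cite[\S\S 2.1, 3]{CPRT}.

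\subsection{Results that we assume}
We use the Hasse--Minkowski theorem, the local theory of quaternion orders \cite{Vo}, the estimates of Chebyshev and Mertens, and the prime number theorem in a fixed progression. We also use three other textbook results. The first is needed only for indefinite $B$, and the other two only for $n = 2$.
\begin{itemize}
\item[(A)] Strong approximation \cite[Ch. 28]{Vo}. If $B$ is indefinite, its group $B^1$ of elements of norm $1$ is dense in the restricted product of the groups $B_p^1$ over all primes $p$.
\item[(B)] Dirichlet's theorem for ray classes \cite[Thm. VII.13.2]{Ne}. In any ray class of a number field, the reciprocal norms of the prime ideals of degree one have divergent sum.
\item[(C)] If $g \colon \Z^+ \to [0,1]$ is multiplicative, then by \cite[Thm. 01]{HT} and Mertens' estimate,
\[ \sum_{k \leq X} g(k) \ll X \exp\Big( -\sum_{p \leq X} \frac{1-g(p)}{p} \Big). \]
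\end{itemize}
We prove Theorem \ref{PRODUCT} in \S 2, Theorem \ref{COSET} in \S 3 and Theorem \ref{NEAR} in \S 4.

\section{Proof of the Product Formula}
\noindent
In each square class of $\Q_p^{\times}$ that meets $f(\Z_p^n)$, choose a value $b$ of $f$ of least valuation. Then $f(\Z_p^n) \setminus \{0\}$ is the disjoint union of the finitely many open sets $\{bz^2 \mid z \in \Z_p,\ z \neq 0\}$. The squares in $\Z_p$ have measure $p/(2p+2)$ for odd $p$ and $1/6$ for $p = 2$, so $\delta_p(f)$ is positive and rational.

For each $j$, the set $f(\Z_p^n)$ lies between $f(\Z_p^n) \setminus p^j\Z_p$ and $f(\Z_p^n) \cup p^j \Z_p$. These are finite unions of residue classes, and their measures differ by $p^{-j}$. Let $S$ be a finite set of primes. By the Chinese Remainder Theorem, the integers of a given sign that are represented over $\Z_p$ for all $p \in S$ therefore have density $\prod_{p \in S} \delta_p(f)$.

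If $n \geq 3$ or $f$ is isotropic, then for all $p$ outside a finite set $S$ the form contains a hyperbolic plane over $\Z_p$. It then represents all of $\Z_p$, and the theorem follows. Otherwise there is a set of primes $p$, with divergent reciprocal sum, for which $f$ takes no value of valuation $1$. These have $\delta_p(f) \leq 1 - 1/p + 1/p^2$. Letting $S$ grow, we get $\delta_{\loc}(f) = 0 = \prod_p \delta_p(f)$. \qed

\section{Proof of the Coset Theorem}
\noindent
In this section implied constants may depend on $B$, $\OO$, $N$ and $a$, but never on $m$, $q$ or $X$.

\subsection{Removing square factors}
An admissible $m$ has $v_p(m) = v_p(\nr a) \leq v_p(N)$ for all $p \mid N$. Call it \textbf{reduced} if moreover $v_p(m) \leq 1$ for all $p \nmid N$.

\begin{prop}\label{REDUCED}
All but $O(X^{1/10})$ reduced $m$ with $X < |m| \leq 2X$ lie in $\nr(a+N\OO^0)$.
\end{prop}

This implies Theorem \ref{COSET}. Indeed, write an admissible $m$ as $bk^2$, where $\gcd(k,N) = 1$ and $v_p(b) \leq 1$ for $p \nmid N$. Choose $1 \leq j \leq N^3$ with $jk \equiv 1 \pmod{N^3}$. Then $b$ is reduced with respect to $ja$, and if $b \in \nr(ja+N\OO^0)$ then $m \in \nr(a+N\OO^0)$. By the proposition, $\sum |b|^{-1/2}$ converges when taken over the $b$ that fail for some $j$. Each such $b$ accounts for at most $\sqrt{X/|b|}$ integers $m \in [-X,X]$.

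From now on $m$ is reduced.

\subsection{Solutions and moves}
For $p \nmid N$, identify $\OO_p$ with $M_2(\Z_p)$. By a \textbf{lattice} we mean in this section a family $\Lambda = (\Lambda_p)_{p \nmid N}$ of full $\Z_p$-lattices in $\Q_p^2$ that agrees with $\Lambda^{\circ} \coloneqq (\Z_p^2)_{p \nmid N}$ at all but finitely many $p$. Operations on lattices are componentwise, and an index is the product of the local indices. Let $\nu(\Lambda) \in \Q_{>0}$ be the generalized index $[\Lambda^{\circ}:\Lambda]$. Put
\begin{align*}
\OO(\Lambda) &\coloneqq \{ \beta \in B \mid \beta\Lambda \subset \Lambda, \text{ and } \beta \in \OO_p \text{ for all } p \mid N\}, \\
\Gamma &\coloneqq \{ \gamma \in B^{\times} \mid \gamma \in \Z_p^{\times} + N\OO_p \text{ for all } p \mid N \}.
\end{align*}
Then $\OO(\Lambda)$ is a maximal order, and $\OO(\Lambda^{\circ}) = \OO$. The group $\Gamma$ acts on lattices, with $\nu(\gamma\Lambda) = |\nr \gamma| \, \nu(\Lambda)$. We call its orbits \textbf{classes}.

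A \textbf{solution} is a pair $(\Lambda,x)$ with $x \in \OO(\Lambda)^0$, $\nr(x) = m$, and $x \in a+N\OO_p^0$ for all $p \mid N$. Since elements of $\Gamma$ are scalar modulo $N$, the group acts on solutions by $\gamma(\Lambda,x) = (\gamma\Lambda,\gamma x \gamma^{-1})$. \emph{To show that $m \in \nr(a+N\OO^0)$, it is therefore enough to find a solution whose lattice is in the class of $\Lambda^{\circ}$.}

\begin{lemma}\label{EXIST}
There is at least one solution.
\end{lemma}
\begin{proof}
For $p \mid N$ we have $m/\nr(a) \in 1+N^2\Z_p \subset (1+N\Z_p)^2$, so some scalar multiple of $a$ in $a+N\OO_p^0$ has norm $m$. At every other place $m$ is also the norm of an element of trace zero, since either $B$ is split there, or the place is real and $m>0$. Hasse--Minkowski gives $x \in B^0$ of norm $m$.

Noncentral elements of $B_p$ with the same trace and norm are conjugate. So for $p \mid N$, the $\beta \in B_p^{\times}$ with $\beta x \beta^{-1} \in a+N\OO_p^0$ form a nonempty open set. Choose $\beta \in B$ in all of these sets and replace $x$ by $\beta x \beta^{-1}$. As $x^2 = -m$, the pair $(\Lambda^{\circ}+x\Lambda^{\circ},x)$ is a solution.
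\end{proof}

Call a prime $p \nmid N$ \textbf{split} if $\left(\frac{-m}{p}\right) = 1$, and in this case fix $r_p \in \Z_p^{\times}$ with $r_p^2 = -m$. For a solution $(\Lambda,x)$ we have $\Lambda_p = \Lambda_p^+ \oplus \Lambda_p^-$, where $x$ acts on $\Lambda_p^{\pm}$ as $\pm r_p$. The \textbf{move} $\pi_p$ replaces $\Lambda_p$ by $\Lambda_p^+ \oplus p\Lambda_p^-$ and changes nothing else. It multiplies $\nu(\Lambda)$ by $p$. The moves are permutations of the set of solutions, and they commute with each other and with $\Gamma$.

\subsection{The indefinite case}
Suppose that $B$ is indefinite and $|m| > N$. Then some prime not dividing $N$ divides $m$ exactly once. By quadratic reciprocity and Dirichlet's theorem, every coprime residue class modulo $N$ contains a split prime. So after one move we have a solution $(\Lambda,x)$ with $\nu \coloneqq \nu(\Lambda) \in 1+N\Z_p$ for all $p \mid N$.

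For $p \mid N$ choose $g_p \in \Z_p^{\times}$ with $g_p^2 = \nu$. For $p \nmid N$ write $\Lambda_p = g_p\Z_p^2$ with $\det g_p = \nu$. By Hasse--Minkowski, $\nu = \nr(\beta)$ for some $\beta \in B$, and then $\beta^{-1}g_p \in B_p^1$ for all $p$. By (A) there is $\gamma \in \beta B^1$ with $g_p^{-1}\gamma \in B_p^1 \cap (1+N\OO_p)$ for all $p$. Thus $\gamma \in \Gamma$ and $\gamma\Lambda^{\circ} = \Lambda$. This proves Proposition \ref{REDUCED} for indefinite $B$.

\subsection{Three counting lemmas}
For the rest of \S 3 we assume that $B$ is definite. If $\psi$ is a real function on classes and $\gcd(k,N) = 1$, let $(T_k\psi)(\Lambda)$ be the sum of $\psi$ over the $\sigma(k)$ sublattices of index $k$ in $\Lambda$.

\begin{lemma}\label{GAP}\mbox{ }
\begin{itemize}
\item[a)] Every lattice has stabilizer $\{\pm 1\}$ in $\Gamma$, and the number $h$ of classes is finite.
\item[b)] The space of real functions on classes with mean zero has a basis of functions $\psi$ with the following property. For all $p \nmid N$ we have $T_p\psi = (p+1)\lambda_p\psi$, where $\lambda_p = \lambda_p(\psi) \in [-1,1]$, and
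\[ \sum_{p \leq Y, \ \lambda_p \leq 1/2} \frac1p \geq \frac13\log\log Y - O(1) \qquad (Y \geq 3). \]
\end{itemize}
\end{lemma}
\begin{proof}
a) If $\gamma\Lambda = \Lambda$, then $\nr(\gamma) = 1$ and $\gamma-\overline{\gamma} \in N\OO(\Lambda)$. Since $\nr(\gamma-\overline{\gamma}) = 4-\tr(\gamma)^2 < N^2$, we get $\gamma = \overline{\gamma}$, so $\gamma = \pm 1$.

Fix lattices $\Lambda,\Lambda'$, put $\rho = \nu(\Lambda)/\nu(\Lambda')$, and let
\[ H = \{\beta \in B \mid \beta\Lambda' \subset \Lambda, \text{ and } \beta \in \OO_p \text{ for all } p \mid N\}. \]
If $\Lambda_p = g\Z_p^2$ and $\Lambda_p' = g'\Z_p^2$, then $H_p = g\OO_p(g')^{-1}$. So the covolume of $H$ in $B \otimes \R \cong \R^4$ is $\rho^2$ times that of $\OO$. The set $\Gamma \cap H$ consists of $\varphi(N)$ cosets of $NH$, and its elements satisfy $[\Lambda:\gamma\Lambda'] = \nr(\gamma)/\rho$. Counting them in the ball $\nr(\gamma) \leq \rho Y$ and dividing by $2$, we find that
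\begin{equation}\label{BALL}
\#\{\text{sublattices of $\Lambda$ of index at most $Y$ in the class of $\Lambda'$}\} = \kappa Y^2 + O_{\Lambda,\Lambda'}(Y^{3/2}),
\end{equation}
where $\kappa > 0$ does not depend on $\Lambda$ or $\Lambda'$. As $\sum_{k \leq Y}\sigma(k) \leq Y^2$, there are at most $1/\kappa$ classes.

\vskip 0.1in \noindent
b) Note that $p \in \Gamma$ for $p \nmid N$. The lattice $\gamma\Lambda'$ is a sublattice of index $p$ in $\Lambda$ if and only if $p\gamma^{-1}\Lambda$ is one in $\Lambda'$. Together with a), this shows that the matrix of $T_p$ is symmetric. The elementary relations among sublattices \cite[Ch. VII, Prop. 10]{Se} give $T_{jk} = T_jT_k$ for coprime $j,k$, and $T_{p^{i+1}} = T_pT_{p^i} - pT_{p^{i-1}}$ for $i \geq 1$. So the $T_k$ are commuting symmetric matrices. The constants are eigenfunctions, and hence the functions of mean zero have a basis of common eigenfunctions.

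Let $\psi$ be one of these, with $T_k\psi = \theta_k\psi$. Clearly $|\theta_k| \leq \sigma(k)$. Since $\psi$ has mean zero, \eqref{BALL} gives $\sum_{k \leq Y}\theta_k = O(Y^{3/2})$. Therefore
\[ \sum_{\gcd(k,N)=1} \theta_k k^{-s} = \prod_{p \nmid N} \big(1-(p+1)\lambda_pp^{-s}+p^{1-2s}\big)^{-1} \]
is bounded for $2 < s \leq 3$. Each factor is positive. Taking logarithms and using $-\log(1-z) \geq z$, we get $\sum_p \lambda_pp^{1-s} \leq O(1)$. As $\lambda_p \geq -1$, it follows that
\[ \frac32\sum_{\lambda_p \leq 1/2} p^{1-s} \geq \sum_{p \nmid N}\Big(\frac12-\lambda_p\Big)p^{1-s} \geq \frac12\log\frac{1}{s-2} - O(1). \]
Take $s = 2+1/\log Y$. By Chebyshev's bound the primes $p > Y$ contribute $O(1)$ to the left side.
\end{proof}

\begin{lemma}\label{PAIRS}
Fix a maximal order $\OO'$ of $B$. Let $1 < q \leq m^{1/8}$ be an integer prime to $2m$. The number of pairs $x \neq x'$ in $\OO'$ of trace $0$ and norm $m$ with $x \equiv x' \pmod{q\OO'}$ is $O_{\OO'}(mq^{-2}\log^3 m)$.
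\end{lemma}
\begin{proof}
Write $x' = x-qu$ and $t = \nr(u) \in \Z^+$. Since $\nr(x') = \nr(x)$, we have
\begin{equation}\label{RELATIONS}
x^2 = -m, \qquad u^2 = -t, \qquad xu+ux = -qt.
\end{equation}
The integer $\Delta \coloneqq 4\nr(x)\nr(u)-\tr(xu)^2 = t(4m-q^2t)$ is nonnegative because $B$ is definite, and it is nonzero because $q \nmid 4m$. We claim that each $t$ arises from $O(\tau(\Delta))$ pairs $(x,u)$.

Fix one such pair. As $\Delta \neq 0$, the elements $1,x,u,xu$ form a basis of $B$, and \eqref{RELATIONS} determines their multiplication table. So every pair with the same $t$ is $(\alpha(x),\alpha(u))$ for an automorphism $\alpha$ of $B$, and $\alpha^{-1}(\OO')$ is a maximal order containing $x$ and $u$. Since $\OO'$ has only finitely many automorphisms, it suffices to show that $O(\tau(\Delta))$ maximal orders contain $x$ and $u$.

We count these locally. Where $B$ is ramified there is only one maximal order. Elsewhere the maximal orders of $B_p \cong M_2(\Q_p)$ correspond to $\Z_p$-lattices in $\Q_p^2$ up to scaling, which are the vertices of a $(p+1)$-regular tree. We must count the vertices that are stable under both $x$ and $u$.
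\begin{itemize}
\item Two such vertices are at distance at most $v_p(\Delta)$. Indeed, if the distance is $k$, they are represented by $\langle e_1,e_2\rangle$ and $\langle e_1,p^ke_2\rangle$ for some basis $e_1,e_2$. In this basis $x$ and $u$ are upper triangular modulo $p^k$, say with diagonals $(\xi,-\xi)$ and $(\eta,-\eta)$. Hence $\Delta \equiv 4\xi^2\eta^2-(2\xi\eta)^2 = 0 \pmod{p^k}$.
\item They all lie near one path. Let $\oo$ be the maximal order of $\Q_p[x]$, and put $p^c = [\oo:\Z_p[x]]$. Since $\Q_p^2$ is free of rank one over $\Q_p[x]$, the $\oo$-stable vertices are the fractional ideals up to scaling. These form a path: a single vertex, an edge or an infinite line. An $x$-stable $\Z_p$-lattice $M$ satisfies $p^c\oo M \subset M \subset \oo M$, so it is within distance $c$ of this path.
\end{itemize}
Since $p^{2c} \mid 4m$, we have $c = 0$ for $p \nmid N$ and $c = O(1)$ for $p \mid N$. The local count is thus at most $v_p(\Delta)+1$ for $p \nmid N$, and it is $O(v_p(\Delta)+1)$ for $p \mid N$. This proves the claim.

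Finally, $\tau^2 \leq \tau_4$ gives $\tau(\Delta) \leq \tau_4(t)+\tau_4(4m-q^2t)$. If $\gcd(b,d) = 1$, $Z \geq 2$ and $d \leq Z^{1/4}$, then summing first over the largest of the four factors gives
\[ \sum_{k \leq Z, \ k \equiv b \, (\mathrm{mod}\, d)} \tau_4(k) \leq 4\sum_{e \leq Z^{3/4}}\tau_3(e)\Big(\frac{Z}{de}+1\Big) \ll \frac{Z}{d}\log^3 Z. \]
To sum over $t < 4m/q^2$, apply this with $(Z,d) = (4m/q^2,1)$ and with $(Z,d) = (4m,q^2)$.
\end{proof}

\begin{lemma}\label{SPLIT}
Let $X$ be large and $(\log X)^{100} \leq P \leq \sqrt{X}$. Let $\PP$ be a set of $A \geq P^{0.99}$ primes $p \leq P$ not dividing $N$. For all but $O(X^{1/10})$ reduced $m \in (X,2X]$, at least $A/5$ primes of $\PP$ are split. The implied constant does not depend on $P$ or $\PP$.
\end{lemma}
\begin{proof}
Let $\chi_m$ be the Kronecker symbol $\left(\frac{-4m}{\cdot}\right)$. If $m \neq m'$ are reduced, then $mm'$ is not a square. So $\chi_m\chi_{m'}$ is a nonprincipal character of modulus $O(X^2)$, and its sum over any interval is $O(X^2)$.

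Suppose that the conclusion fails for $R$ values of $m$. Each has $O(\log X)$ prime factors, so $\sum_{p \in \PP}\chi_m(p) \leq -A/2$. Let $k$ be the least even integer with $P^k \geq X^3$. Then $P^k \leq X^4$, and $4k \leq \log X \leq P^{0.01}$. Write
\[ \Big(\sum_{p \in \PP}\chi_m(p)\Big)^k = \sum_{j \leq P^k}c_j\chi_m(j), \]
where $c_j \leq k!$ counts the $k$-tuples from $\PP$ with product $j$. Thus $\sum_j c_j^2 \leq k!A^k$. Sum over the $R$ values of $m$ and apply Cauchy--Schwarz. Since $R \ll X$, we get
\[ R^2(A/2)^{2k} \leq k!A^k\sum_{j \leq P^k}\Big(\sum_m\chi_m(j)\Big)^2 \ll k!A^k(RP^k+R^2X^2) \ll k!A^kRP^k. \]
Hence $R \ll (4kP/A)^k \leq P^{0.02k} \leq X^{0.08}$.
\end{proof}

\subsection{The definite case}
We now finish the proof of Proposition \ref{REDUCED}. Fix a set $\mathcal{R}$ of representatives for the $h$ classes. Fix also a basis as in Lemma \ref{GAP}b), scaled so that each $\psi^2$ has mean $1$. Let $\Omega$ be the set of $\Gamma$-orbits of solutions. By Lemma \ref{GAP}a) we may identify $\Omega$ with the finite set of solutions $(\Lambda,x)$ with $\Lambda \in \mathcal{R}$. We regard functions on classes as functions on $\Omega$. Let $X$ be large.

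\step{1} We discard the $m$ with too few split primes. Let $\psi$ be a basis function and put $Y = \exp(\sqrt{\log X})$. For some $P \in [(\log X)^{100},Y]$, the set
\[ \PP_{\psi} \coloneqq \{p \leq P \mid p \nmid N, \ \lambda_p(\psi) \leq 1/2\} \]
has at least $P^{0.99}$ elements. Otherwise partial summation would bound the sum in Lemma \ref{GAP}b) by $O(\log\log\log X)$, whereas that sum is at least $\frac16\log\log X-O(1)$. Also let $\PP_0$ be the set of primes $p \nmid N$ with $p \leq \sqrt{X/(4N)}$.

Apply Lemma \ref{SPLIT} to these $h$ sets. After discarding $O(X^{1/10})$ reduced $m \in (X,2X]$, we may assume that at least a fifth of the primes in each set are split.

\step{2} We show that $\#\Omega \gg \sqrt{X}/\log X$. Fix a solution $(\Lambda,x)$, using Lemma \ref{EXIST}. It is enough to show that the solutions $\pi_p(\Lambda,x)$, for split $p \in \PP_0$, lie in distinct orbits.

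Suppose that $\gamma\pi_p(\Lambda,x) = \pi_{p'}(\Lambda,x)$ with $p \neq p'$. Then $\gamma$ commutes with $x$, has norm $p'/p$, and satisfies $p\gamma\Lambda \subset \Lambda$. So $p\gamma \in \OO(\Lambda)$ is an algebraic integer of norm $pp'$ in $\Q(x) \cong \Q(\sqrt{-m})$. It is irrational, as $pp'$ is not a square. The squarefree part of $m$ is at least $m/N$, so every irrational integer of this field has norm at least $m/(4N)$. But $pp' < X/(4N) < m/(4N)$, a contradiction.

\step{3} We average over moves. Fix a basis function $\psi$. Let $q$ be a product of $\ell \coloneqq \lfloor(\log X)^{1/3}\rfloor$ distinct split primes from $\PP_{\psi}$. Then $q \leq Y^{\ell} = X^{o(1)}$. Put
\[ \Sigma \coloneqq \{(\Lambda,\xi) \mid \Lambda \in \mathcal{R}, \ \xi \in \OO(\Lambda)/q\OO(\Lambda), \ \tr\xi \equiv 0 \text{ and } \nr\xi \equiv m \ (\mathrm{mod}\ q)\}. \]
To give $\xi$ is to give, for each $p \mid q$, an ordered pair of distinct lines in $\Lambda_p/p\Lambda_p$: the eigenlines for $r_p$ and $-r_p$. Thus
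\[ \#\Sigma = h\prod_{p \mid q}p(p+1) \leq h(\ell+1)q^2. \]
Moreover, for a uniformly random element of $\Sigma$, the lattice $\Lambda$ is uniform in $\mathcal{R}$, and given $\Lambda$ the $r_p$-eigenlines are independent and uniform. For $d \mid q$ let $\Lambda(\xi,d) \subset \Lambda$ be the sublattice of index $d$ whose component at each $p \mid d$ is the preimage of the $r_p$-eigenline. Put
\[ F(\Lambda,\xi) \coloneqq 2^{-\ell}\sum_{d \mid q}\psi(\Lambda(\xi,d)). \]

Write $\mathbb{E}$ for the mean over $\Sigma$. Let $d,d' \mid q$ and $e = \gcd(d,d')$. Averaging first over the eigenlines at the primes that divide exactly one of $d$ and $d'$, we get
\[ \mathbb{E}\big[\psi(\Lambda(\xi,d))\,\psi(\Lambda(\xi,d'))\big] = \mathbb{E}\big[\psi(\Lambda(\xi,e))^2\big]\prod_{p \mid dd'/e^2}\lambda_p. \]
The expectation on the right is the mean of $T_e(\psi^2)/\sigma(e)$ over the classes. This is $1$, because $T_e$ is symmetric with row sums $\sigma(e)$. Summing over $d$ and $d'$ gives
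\begin{equation}\label{VARIANCE}
\mathbb{E}[F^2] = \prod_{p \mid q}\frac{1+\lambda_p}{2} \leq \Big(\frac34\Big)^{\ell}.
\end{equation}

\step{4} We compare $\Omega$ with $\Sigma$. For $z \in \Sigma$, let $w(z)$ be the number of $(\Lambda,x) \in \Omega$ that reduce to $z$ modulo $q$. The composite of the moves $\pi_p$ for $p \mid d$ permutes $\Omega$, and it takes $(\Lambda,x)$ to a solution with lattice $\Lambda(x \bmod q,d)$. Therefore
\[ \sum_{\omega \in \Omega}\psi(\omega) = \sum_{z \in \Sigma}w(z)F(z). \]
Lemma \ref{PAIRS}, applied to the $h$ orders $\OO(\Lambda)$, gives $\sum_z w(z)^2 \ll \#\Omega+Xq^{-2}\log^3X$. By Cauchy--Schwarz, \eqref{VARIANCE} and Step 2,
\[ \Big(\frac{1}{\#\Omega}\sum_{\omega \in \Omega}\psi(\omega)\Big)^2 \ll \ell\Big(\frac34\Big)^{\ell}\Big(\frac{q^2}{\#\Omega}+\frac{X\log^3X}{(\#\Omega)^2}\Big) \ll \ell\Big(\frac34\Big)^{\ell}\log^5X. \]
The right side does not depend on $m$, and it tends to $0$ as $X \to \infty$.

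The indicator function of the class of $\Lambda^{\circ}$ is $1/h$ plus a fixed linear combination of the basis functions. Its mean over $\Omega$ is thus $1/h+o(1)$, which is positive for large $X$. So there is a solution whose lattice is in that class. This proves Proposition \ref{REDUCED}, and with it Theorem \ref{COSET}. \qed

\section{Proof of Near Regularity}
\noindent
Put $L = \Z^n$ and $V = \Q^n$. For part a) it is enough to prove that $\#\EE_f(X) = o(\#D_{f,\loc}(X))$.

\subsection{$n = 1$}
If $bt^2$ locally represents $m$, then $m/b$ is positive and has even nonnegative valuation at every prime. So $m/b$ is the square of an integer, and there are no exceptions.

\subsection{$n = 2$}
We treat isotropic and anisotropic forms together. Identify $V$ with an algebra $K$, either a quadratic field or $\Q \times \Q$, so that the norm of $K$ is $\nr = cf$ for some $c \in \Q^{\times}$. Let $\oo$ be the maximal order of $K$. Choose a positive multiple $N$ of $8\operatorname{disc}(K)$ such that $N\oo L \subset L$, and such that $L_p = \oo_p$ and $c \in \Z_p^{\times}$ for all $p \nmid N$. In this subsection \emph{split} and \emph{inert} refer to the behavior in $K$ of primes $p \nmid N$. This behavior is governed by a character modulo $N$, which is trivial when $K = \Q \times \Q$.

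Let $G$ be the group of fractional ideals prime to $N$, modulo those generated by an element that lies in $\Z_p^{\times}+N\oo_p$ for all $p \mid N$. This is a finite group, say of order $h$, on which conjugation acts as inversion. For $C \in G$, let $\PP_C$ be the set of split primes that have a prime ideal factor in $C$. Then
\begin{equation}\label{DIVERGE}
\sum_{p \in \PP_C}\frac1p = \infty.
\end{equation}
If $K$ is a field, this follows from (B). If $K = \Q \times \Q$, the class of the ideal generated by $(r_1,r_2) \in \Q_{>0}^2$ depends only on $r_1/r_2$ modulo $N$, and we apply Dirichlet's theorem to the ideals generated by $(p,1)$.

\step{1} We show that $m \in D_{f,\loc}$ is represented if it has at least $2h$ distinct prime factors in each $\PP_C$.

By Hasse--Minkowski, $cm = \nr(x)$ for some $x \in K$. For $p \mid N$ we also have $cm = \nr(x_p)$ with $x_p \in L_p$, and Hilbert's Theorem 90 gives $x_p = x\beta_p/\overline{\beta_p}$ with $\beta_p \in K_p^{\times}$. Approximating the $\beta_p$ by a single element of $K^{\times}$, we may assume that $x \in L_p$ for all $p \mid N$.

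The part of $x\oo$ prime to $N$ has integral norm. It can therefore be written as $\mathfrak{a}\mathfrak{b}/\overline{\mathfrak{b}}$, with $\mathfrak{a}$ and $\mathfrak{b}$ prime to $N$ and $\mathfrak{a}$ integral: at a split prime, use $\mathfrak{p}^i\overline{\mathfrak{p}}^{\,j} = \mathfrak{p}^{i+j}(\overline{\mathfrak{p}}/\mathfrak{p})^j$. Let $C$ be the class of $\mathfrak{b}$. Each $p \in \PP_C$ dividing $m$ gives a prime factor of $\mathfrak{a}$ in $C$ or in $C^{-1}$, so one of these two classes contains $h$ such factors. Multiplying $h-1$ of them in the first case, and taking one in the second, we obtain a divisor $\mathfrak{d}$ of $\mathfrak{a}$ in $C^{-1}$.

Thus $\mathfrak{b}\mathfrak{d} = \gamma\oo$ with $\overline{\gamma}/\gamma \in 1+N\oo_p$ for all $p \mid N$. The element $x\overline{\gamma}/\gamma$ has norm $cm$ and lies in $L_p$ for $p \mid N$. Away from $N$ it generates the integral ideal $\mathfrak{a}\overline{\mathfrak{d}}/\mathfrak{d}$. So it lies in $L$, and $m \in D_f$.

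\step{2} Let $\Pi(X)$ be the product of $1-1/p$ over the inert primes $p \leq X$. We show that $\#\EE_f(X) = o(X\Pi(X))$. For $C \in G$, define a multiplicative function $g_C$ by setting, for $j \geq 1$,
\[ g_C(p^j) = \begin{cases} 0 & \text{if $p$ is inert and $j$ is odd}, \\ 1/2 & \text{if } p \in \PP_C, \\ 1 & \text{otherwise}. \end{cases} \]
Locally represented integers have even valuation at inert primes. So by Step 1, every exception $m$ has $g_C(|m|) \geq 4^{-h}$ for some $C$. By (C) and \eqref{DIVERGE}, $\sum_{k \leq X}g_C(k) = o(X\Pi(X))$.

\step{3} It remains to show that $\#D_{f,\loc}(X) \gg X\Pi(X)$. Fix $m_0 \in D_f$. Suppose that $k \equiv 1 \pmod{N}$ is a product of split primes. Then $k$ is a square in $\Z_p$ for $p \mid N$ and a norm from $\oo_p = L_p$ for $p \nmid N$, so $m_0k \in D_{f,\loc}$.

Take $k = up$, where $u \leq X^{1/3}$ is a product of split primes and $p$ is a prime with $X^{1/3} < p \leq X/(|m_0|u)$ and $up \equiv 1 \pmod{N}$. The congruence forces $p$ to be split, and different pairs $(u,p)$ give different $k$. By the prime number theorem modulo $N$,
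\[ \#D_{f,\loc}(X) \gg \frac{X}{\log X}\sum_u\frac1u \gg \frac{X}{\log X}\,\Pi(X)\sum_{j \leq X^{1/3}}\frac1j \gg X\Pi(X). \]
The middle inequality holds because each $j$ is the product of some $u$ and an integer whose prime factors are inert or divide $N$.

\subsection{$n \geq 3$}
Write $V = W \perp W'$, where $W$ is nondegenerate of dimension $3$ and is indefinite if $f$ is. Every nondegenerate ternary space is similar to the trace zero part of a quaternion algebra. So we may identify $W$ with $B^0$ in such a way that $\nr = cf$ on $W$, with $c \in \Q^{\times}$. Here $B$ is definite exactly when $f$ is, and in that case $c > 0$.

Fix a maximal order $\OO$. After multiplying the identification $W \to B^0$ by a suitable integer, we may assume that $c \in \Z$ and that the projection of $L$ to $W$ lies in $\OO^0$. Choose $N_0 \in \Z^+$, divisible by $8$ and by the primes ramified in $B$, with $N_0\OO^0 \subset L$. Let $S$ be the set of primes dividing $N_0$.

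The group $\prod_{p \in S}\Q_p^{\times}/\Q_p^{\times 2}$ is finite, so it suffices to treat the $m \in D_{f,\loc}$ with a given image $(s_p)$ in it. For $p \in S$, consider the $y \in L_p$ with $f(y) \in s_p$. Those for which $v_p(f(y))$ is least form a nonempty open set. Choose $y \in L$ in all of these sets, and write $y = a+y'$ with $a \in \OO^0$ and $y' \in W'$. We may arrange that $\nr(a) \neq 0$, since a nonzero polynomial cannot vanish on a whole congruence class of $L$. Let $N$ be a positive power of $N_0$ with $v_p(\nr a) \leq v_p(N)$ for all $p \in S$.

By the choice of $y$, the quotient $m/f(y)$ is a square in $\Z_p$ for each $p \in S$. Hence $m = k^2m'$, where $k \in \Z^+$ has all its prime factors in $S$, and $m'$ is an integer with
\[ m' \equiv j^2f(y) \pmod{N^3} \]
for some $1 \leq j \leq N^3$ prime to $N$. Put
\[ m^* \coloneqq c\big(m'-f(jy')\big) = \nr(ja)+c\big(m'-j^2f(y)\big). \]
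For all but finitely many $m'$, the integer $m^*$ is admissible with respect to $ja$. If $m^* = \nr(x)$ with $x \in ja+N\OO^0$, then
\[ x+jy' \in jy+N\OO^0 \subset L \qquad \text{and} \qquad f(x+jy') = m', \]
so $f$ represents $m'$ and hence $m$. By Theorem \ref{COSET}, applied to the finitely many elements $ja$, this succeeds for all but $O(\sqrt{Z})$ of the $m'$ with $|m'| \leq Z$. The number of exceptions $m \in [-X,X]$ with image $(s_p)$ is therefore
\[ \ll \sum_k\sqrt{X/k^2} = \sqrt{X}\prod_{p \in S}\Big(1-\frac1p\Big)^{-1}. \]
This proves part b). Since $\#D_{f,\loc}(X) \gg X$ by Theorem \ref{PRODUCT}, it also proves part a) for $n \geq 3$. \qed

\begin{thebibliography}{ELMV12}

\bibitem[BBR26]{BBR26} V. Blomer, F. Brumley and M. Radziwi\l\l, \emph{Joint Linnik problems.} Preprint, 2026, arXiv:2603.05609.

\bibitem[Be12]{Be12} P. Bernays, \emph{\"Uber die Darstellung von positiven, ganzen Zahlen durch die primitiven, bin\"aren quadratischen Formen einer nicht-quadratischen Diskriminante.} Dissertation, G\"ottingen, 1912.

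\bibitem[Bl04]{Bl04} V. Blomer, \emph{Uniform bounds for Fourier coefficients of theta-series with arithmetic applications.} Acta Arith. 114 (2004), 1--21.

\bibitem[CPRT23]{CPRT} P.L. Clark, P. Pollack, J. Rouse and K. Thompson, \emph{Densities of integer sets represented by quadratic forms.} 2023, arXiv:2304.07399.

\bibitem[DSP90]{DSP90} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids.} Invent. Math. 99 (1990), 49--57.

\bibitem[Du88]{Du88} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms.} Invent. Math. 92 (1988), 73--90.

\bibitem[ELMV12]{ELMV12} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem.} Enseign. Math. (2) 58 (2012), 249--313.

\bibitem[EMV10]{EMV} J.S. Ellenberg, Ph. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres.} 2010, arXiv:1001.0897.

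\bibitem[HT]{HT} R.R. Hall and G. Tenenbaum, \emph{Divisors.} Cambridge Tracts in Mathematics, 90. Cambridge University Press, 1988.

\bibitem[Iw87]{Iw87} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight.} Invent. Math. 87 (1987), 385--401.

\bibitem[JP39]{JP39} B.W. Jones and G. Pall, \emph{Regular and semi-regular positive ternary quadratic forms.} Acta Math. 70 (1939), 165--191.

\bibitem[Kn57]{Kn57} M. Kneser, \emph{Klassenzahlen definiter quadratischer Formen.} Arch. Math. 8 (1957), 241--250.

\bibitem[Li]{Li} Yu.V. Linnik, \emph{Ergodic properties of algebraic fields.} Ergebnisse der Mathematik und ihrer Grenzgebiete, 45. Springer, 1968.

\bibitem[MP79]{MP79} A.V. Malyshev and U.M. Pachev, \emph{Representation of integers by positive ternary quadratic forms (a new modification of the discrete ergodic method).} Zap. Nauchn. Sem. LOMI 82 (1979), 33--87; translation in J. Soviet Math. 18 (1982), 866--912.

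\bibitem[Ne]{Ne} J. Neukirch, \emph{Algebraic number theory.} Grundlehren der mathematischen Wissenschaften, 322. Springer, 1999.

\bibitem[OA26]{OA26} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros.} Preprint, 2026, \url{github.com/openai/math}.

\bibitem[Od77]{Od77} R.W.K. Odoni, \emph{A new equidistribution property of norms of ideals in given classes.} Acta Arith. 33 (1977), 53--63.

\bibitem[RP46]{RP46} A.E. Ross and G. Pall, \emph{An extension of a problem of Kloosterman.} Amer. J. Math. 68 (1946), 59--65.

\bibitem[Se]{Se} J.-P. Serre, \emph{A course in arithmetic.} Graduate Texts in Mathematics, 7. Springer, 1973.

\bibitem[SP13]{SP13} R. Schulze-Pillot, \emph{Representation of quadratic forms by integral quadratic forms.} Quadratic and higher degree forms, 233--253, Dev. Math., 31. Springer, 2013.

\bibitem[Vo]{Vo} J. Voight, \emph{Quaternion algebras.} Graduate Texts in Mathematics, 288. Springer, 2021.

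\end{thebibliography}
\end{document}
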